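\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\cT{{\mathcal T}}
\def\cJ{{\mathcal J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}}

\begin{document}

\title{\bf Thom polynomials and germs of two variables:\\
a short proof for the singularities $I_{2,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pragacz's Schur function formula for the Thom
polynomials of the singularities $I_{2,2}$, in every relative dimension
$k\ge 0$. For germs of two variables the singularity locus is
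determinantal, and a count of degrees shows that its class determines the
whole Thom polynomial.
\end{abstract}

\section{Introduction}

The points at which a general holomorphic map has a prescribed singularity
represent a cohomology class. By a theorem of Thom \cite{T}, this class is
a universal polynomial in Chern classes, the {\it Thom polynomial} of the
singularity.

Consider the singularities $I_{2,2}$ of germs
$({\bf C}^m,0)\to({\bf C}^{m+k},0)$. Their Thom polynomials were found by
Porteous \cite{Po} for $k=0$, by Rim\'anyi \cite{Rim} for $k=1$, and by
Pragacz \cite[Theorem 20]{PI} for all $k\ge 0$, as explicit combinations of
Schur functions. The aim of this paper is a simpler proof of the last result.

The proof in \cite{PI} (see also \cite{OP}) solves Rim\'anyi's restriction
equations. It uses the classification of singularities of small codimension,
their symmetry groups, the ideals of polynomials supported on degeneracy
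loci, a bound on the lengths of partitions, and an induction on $k$.
Two general theories later gave other derivations. Feh\'er and Rim\'anyi
\cite[Section 10]{FR} treat $I_{2,2}$ as the member $\Phi_{2,0}$ of a larger
family. They compute its class for germs of two variables by equivariant
localization on a partial resolution, and pass to all dimensions by their
structure theory of Thom series \cite[Proposition 7.10]{FR}.
Kazarian \cite{Ka} obtains generating functions for Thom series from Gysin
maps on his non-associative Hilbert scheme; there $I_{2,2}$ corresponds to the
dimension vector $(2,1)$. An earlier geometric derivation by Kazarian is
reported at the end of \cite{PI}.

The work closest to ours in method is that of Feh\'er and K\H{o}m\H{u}ves
\cite[Section 4]{FK} on a different family, the Thom--Boardman classes
$\Sigma^{i,j}$. We take from them the following idea. When the dimension of
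the source equals the corank, the class of the singularity splits off an
Euler class, and the factorization property turns it into a sum of Schur
functions. Such a specialization kills some Schur functions, and one has to
prove that these are absent from the Thom polynomial. In \cite{FK} this is
done with Ronga's push-forward formula.

The simplification comes from two observations about $I_{2,2}$.
First, for germs of two variables the closure of the singularity is given by
the conditions that the linear part vanishes and the quadratic part is a
non-injective linear map. So its class, which is the one computed by
localization in \cite[Theorem 10.2]{FR}, can be written down at once
(Proposition \ref{Pgeo}). Second, the Thom polynomial has degree $3k+4$,
while the specialization loses nothing in degrees below $3k+9$
(Lemma \ref{Linj}). Hence this one class determines the Thom polynomial
(Theorem \ref{Tmain}). No classification, restriction equations,
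localization, theory of Thom series or induction on $k$ is needed.

The geometric results that we quote are the Thom--Damon--Ronga theorem, which
says that the polynomial exists, and the corank one case of the Porteous
formula. The two properties of supersymmetric Schur functions that we use are
classical, and we prove both by column operations. The closed formula for
the coefficients is quoted in \cite{PI} from \cite{S}, \cite{P} and
\cite{LLT}; we derive it from one partial fraction identity
(Lemma \ref{Lcoef}). A second expression for these coefficients in \cite{PI}
needs a small correction, which is proved in the Note at the end.
Statements from \cite{PI} and \cite{FR} are numbered as in the arXiv versions.

\section{Recollections on Thom polynomials}

The {\it local algebra} of a germ $g:({\bf C}^m,0)\to({\bf C}^{m+k},0)$ is
the quotient of the ring of formal power series on the source by the ideal
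generated by the components of $g$. The singularity $I_{2,2}$ has local
algebra
$$
Q={\bf C}[[x,y]]/(xy,\,x^2+y^2)={\bf C}[[u,v]]/(u^2,v^2)\,,
$$
where $u=x+y$ and $v=x-y$. As in \cite{PI}, we put $r=k+1$ and write
$I_{2,2}(r)$ for this singularity in relative dimension $k$.

Let $E$ and $F$ be complex vector spaces of dimensions $m\ge 2$ and $m+k$.
Fix $N\ge 3$. The group $GL(E)\times GL(F)$ acts on the space of jets
$$
\cJ=\bigoplus_{i=1}^N \Hom(\Sym^iE,F)\,,
$$
whose elements we regard as polynomial maps $g=g_1+\cdots+g_N$ from $E$
to $F$. Let $Z(E,F)\subset\cJ$ be the closure of the set of maps with local
algebra isomorphic to $Q$. Like any invariant subvariety of a representation,
it has an equivariant class $[Z(E,F)]$. This class is a polynomial in the
Chern classes of $E$ and $F$.

\begin{theorem}[Thom--Damon--Ronga]\label{TDR}
For each $r\ge 1$ there is a homogeneous polynomial $\cT_r$ in variables
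$c_1,c_2,\ldots$, with $\deg c_i=i$, such that for every $m\ge 2$ the class
$[Z(E,F)]$ is obtained from $\cT_r$ by the substitution $c_i=c_i(F-E)$.
It is the Thom polynomial of $I_{2,2}(r)$: for a general map $f:X\to Y$, its
value at $c_i=c_i(f^*TY-TX)$ is the class of the closure of the set of
$I_{2,2}$-points of $f$.
\end{theorem}

This is the general existence theorem for contact singularities
(\cite{T}, \cite{D}, \cite{Ro}), stated for the algebra $Q$. For the
equivariant form, see \cite[Sections 2, 3 and 7]{FR}. Note that $m$ need not
be large enough for a stable germ with algebra $Q$ to exist. The reason is
that the equivariant unfolding
$$
E\times\cJ\to F\times\cJ\,,\qquad (e,g)\mapsto(g(e),g)\,,
$$
is stable at its $I_{2,2}$-points and has relative Chern classes $c_i(F-E)$.

We shall use three standard facts about equivariant classes. The class of a
product of subvarieties in a direct sum of representations is the product of
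their classes. The class of the origin in a representation is its top Chern
class. The third fact is the simplest case of the Porteous formula
(\cite{Po}, \cite[Theorem 14.4]{F}).

\begin{proposition}\label{Ppor}
Let $W$ and $F$ be representations of dimensions $w$ and $n$, where
$1\le w\le n+1$. The non-injective maps form an irreducible subvariety of
$\Hom(W,F)$, and its class is $c_{n-w+1}(F-W)$.
\end{proposition}
(For $w=n+1$ the subvariety is the whole space, and its class is $c_0=1$.)

\section{Recollections on Schur functions}

We keep the notation of \cite{L} and \cite{PI}. An {\it alphabet} is a finite
multiset of elements of a commutative ring, and the union of alphabets is
written as a sum. For alphabets $\A$ and $\B$, we set
$$
\sum_j S_j(\A-\B)z^j=\frac{\prod_{b\in\B}(1-bz)}{\prod_{a\in\A}(1-az)}\,,
\qquad
R(\A,\B)=\prod_{a\in\A,\,b\in\B}(a-b)\,.
$$
In particular, $S_j=0$ for $j<0$. Partitions $I=(i_1\le\cdots\le i_h)$ are
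written in increasing order, and the {\it Schur function} of $I$ is
\begin{equation}\label{schur}
S_I=\det\bigl(S_{i_s+s-t}\bigr)_{1\le s,t\le h}\,.
\end{equation}
Initial zeros in $I$ do not change $S_I$. By a {\it symmetric function} we
mean a polynomial in $S_1,S_2,\ldots$; the $S_I$ form a basis of the
symmetric functions \cite[I.3]{M}.

If $\A$ and $\B$ consist of the Chern roots of $E^*$ and $F^*$, then
$c_i(F-E)=S_i(\A-\B)$. We therefore regard $\cT_r$ as a symmetric function,
by putting $c_i=S_i$.

Let $\X_2=(x_1,x_2)$ and $\B_n=(b_1,\ldots,b_n)$ be alphabets of variables.
For $0\le p\le q$, we have
\begin{equation}\label{two}
(x_1-x_2)\,S_{p,q}(\X_2)=x_1^{q+1}x_2^p-x_1^px_2^{q+1}\,.
\end{equation}

The next two lemmas are special cases of the linear independence and
factorization properties of supersymmetric Schur functions (\cite{BR},
\cite{PT}). We prove them in the manner of \cite[Section 1.4]{L}, using the
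following rule, which is immediate from the generating series.
For a letter $x$ and a difference of alphabets $\Y$,
\begin{equation}\label{rule}
S_j(x+\Y)-x\,S_{j-1}(x+\Y)=S_j(\Y)\,.
\end{equation}

\begin{lemma}\label{Linj}
A symmetric function $P$ of degree less than $3(n+1)$ is determined by
$P(\X_2-\B_n)$.
\end{lemma}
\proof
Let $x$ be a variable not occurring in $\Y$. In the determinant (\ref{schur})
for $S_I(x+\Y)$, subtract $x$ times column $t+1$ from column $t$, for
$t=1,\ldots,h-1$ in turn. By (\ref{rule}), only the last column now involves
$x$. Its bottom entry is monic of degree $i_h$ in $x$, and its other entries
have smaller degree. Thus
$$
S_I(x+\Y)=x^{i_h}\,S_{i_1,\ldots,i_{h-1}}(\Y)+\hbox{lower powers of } x\,.
$$
Write $I=(J,p,q)$, where $p\le q$ are the last two parts (possibly zero).
Applying this formula twice, we get
\begin{equation}\label{lead}
S_I(\X_2-\B_n)=x_1^qx_2^p\,S_J(-\B_n)+\cdots\,,
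\end{equation}
where the omitted terms involve lexicographically smaller monomials
in $x_1,x_2$.

If $|I|<3(n+1)$, then all parts of $J$ are at most $n$. For such $J$, the
$S_J(-\B_n)$ are, up to sign, the ordinary Schur polynomials in
$b_1,\ldots,b_n$ of the conjugate partitions, which have at most $n$ parts.
So they are linearly independent \cite[I.3]{M}. Given a nontrivial linear
combination of the polynomials (\ref{lead}) with $|I|<3(n+1)$, choose the
lexicographically largest pair $(q,p)$ occurring in it. Then the coefficient
of $x_1^qx_2^p$ in this combination is nonzero.
\qed

\begin{lemma}\label{Lfac}
For $0\le i\le n$ and $0\le p\le q$, we have
$$
S_{i,\,n+p,\,n+q}(\X_2-\B_n)=R(\X_2,\B_n)\ S_i(-\B_n)\ S_{p,q}(\X_2)\,.
$$
\end{lemma}
\proof
The matrix in (\ref{schur}) has rows $(S_j,S_{j-1},S_{j-2})$, evaluated at
$\X_2-\B_n$, for $j=i$, $n+p+1$, $n+q+2$. Multiply it on the right by
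$$
\begin{pmatrix}
1&0&0\\ -x_1-x_2&1&1\\ x_1x_2&-x_1&-x_2
\end{pmatrix},
$$
whose determinant is $x_1-x_2$. By (\ref{rule}), the rows become
$$
\bigl(S_j(-\B_n),\ S_{j-1}(x_2-\B_n),\ S_{j-1}(x_1-\B_n)\bigr)\,.
$$
For $j>n$ we have $S_j(-\B_n)=0$ and
$S_{j-1}(x-\B_n)=x^{j-1-n}R(x,\B_n)$. Hence the determinant of the product is
$$
S_i(-\B_n)\ R(\X_2,\B_n)\ \bigl(x_1^{q+1}x_2^p-x_1^px_2^{q+1}\bigr)\,,
$$
and (\ref{two}) finishes the proof.
\qed

\section{The Thom polynomial of $I_{2,2}(r)$}

Fix $r\ge 1$, and let $\D$ be the alphabet with the three letters
$2x_1$, \ $x_1+x_2$, \ $2x_2$.

\begin{proposition}\label{Pgeo}
We have
\begin{equation}\label{key}
\cT_r(\X_2-\B_{r+1})=R(\X_2,\B_{r+1})\ S_{r-1}(\D-\B_{r+1})\,.
\end{equation}
In particular, $\cT_r$ has degree $3r+1$.
\end{proposition}
\proof
Take $\dim E=2$ and $\dim F=r+1$. We claim that
\begin{equation}\label{Z}
Z(E,F)=\{g\in\cJ:\ g_1=0,\ \ \rank(g_2:\Sym^2E\to F)\le 2\}\,.
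\end{equation}
The maximal ideal $\mathfrak n$ of $Q$ satisfies
$\dim\mathfrak n/\mathfrak n^2=2$ and $\dim\mathfrak n^2/\mathfrak n^3=1$.
If $g$ has local algebra $Q$, then the first equality forces $g_1=0$. The
second then says that the components of $g_2$ span a plane in the
$3$-dimensional space of binary quadratic forms. The right-hand side of
(\ref{Z}) is closed, so it contains $Z(E,F)$.

Conversely, the right-hand side is irreducible. For $g$ in a nonempty Zariski
open subset of it, the components of $g_2$ span a pencil which meets the conic
of squares in two distinct points. In suitable linear coordinates $u,v$
on $E$, this pencil is spanned by $u^2$ and $v^2$. Let
$\mathfrak a\subset{\bf C}[[u,v]]$ be the ideal generated by the components
of $g$, and put $\mathfrak b=(u^2,v^2)$ and $\mathfrak m=(u,v)$. Since
$\mathfrak m^3=\mathfrak m\mathfrak b$, we have
$\mathfrak a+\mathfrak m\mathfrak b=\mathfrak b$. Nakayama's lemma gives
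$\mathfrak a=\mathfrak b$, so $g$ has local algebra $Q$. This
proves (\ref{Z}).

Thus $Z(E,F)$ is the product of the origin in $\Hom(E,F)$, the variety of
non-injective maps in $\Hom(\Sym^2E,F)$, and the remaining summands of $\cJ$.
By Proposition \ref{Ppor},
$$
[Z(E,F)]=c_{\rm top}(E^*\otimes F)\ c_{r-1}(F-\Sym^2E)\,.
$$
Let $\X_2$ and $\B_{r+1}$ be the Chern roots of $E^*$ and $F^*$. Then $\D$
consists of the Chern roots of $\Sym^2E^*$, and Theorem \ref{TDR} gives
(\ref{key}). The right-hand side of (\ref{key}) is nonzero and has degree
$2(r+1)+(r-1)=3r+1$.
\qed

\medskip

For $0\le p\le q$, we define
\begin{equation}\label{coef}
\langle p,q\rangle=\sum_{s=p+1}^{q+1}\binom{p+q+1}{s}
=2^{p+q+1}-\sum_{s=0}^{p}\binom{p+q+2}{s}\,.
\end{equation}
The two expressions agree. Indeed, by Pascal's rule and the symmetry of
binomial coefficients, the last sum is the sum of the $\binom{p+q+1}{s}$
over $s\le p$ and over $s\ge q+2$.

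\begin{lemma}\label{Lcoef}
For $d\ge 0$, we have
$$
S_d(\D)=\sum_{0\le p\le q,\ p+q=d}\langle p,q\rangle\,S_{p,q}(\X_2)\,.
$$
\end{lemma}
\proof
The letters of $\D$ form an arithmetic progression. In the identity
$$
\frac1{\alpha-\delta}-\frac2\alpha+\frac1{\alpha+\delta}
=\frac{2\delta^2}{(\alpha-\delta)\,\alpha\,(\alpha+\delta)}\,,
$$
put $\alpha=1-(x_1+x_2)z$ and $\delta=(x_1-x_2)z$. The coefficients of
$z^{d+2}$ give
$$
(x_1-x_2)^2\,S_d(\D)=2^{d+1}\bigl(x_1^{d+2}+x_2^{d+2}\bigr)-(x_1+x_2)^{d+2}\,.
$$
Being symmetric in $x_1,x_2$, the polynomial $S_d(\D)$ is a combination of
the $S_{p,q}(\X_2)$ with $p+q=d$. Set $x_1=1$ and $x_2=t$. By (\ref{two}), we
have $(1-t)S_{p,q}(\X_2)=t^p-t^{q+1}$, where $p\le d/2<q+1$. So the
coefficient of $S_{p,q}(\X_2)$ in $S_d(\D)$ is the coefficient of $t^p$ in
$$
(1-t)\,S_d(\D)=\frac{2^{d+1}(1+t^{d+2})-(1+t)^{d+2}}{1-t}\,.
$$
This is the second expression in (\ref{coef}).
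\qed

\medskip

We can now prove the main theorem of \cite{PI}.

\begin{theorem}[Pragacz]\label{Tmain}
For every $r\ge 1$, the Thom polynomial of $I_{2,2}(r)$ is
\begin{equation}\label{main}
\cT_r=\sum_{i=0}^{r-1}\ \sum_{j\ge1,\ i+2j\le r+1}
\langle j-1,\,r-i-j\rangle\ S_{i,\,r+j,\,2r-i-j+1}\,,
\end{equation}
with the coefficients given by {\rm(\ref{coef})}.
\end{theorem}
\proof
With $p=j-1$ and $q=r-i-j$, the right-hand side of (\ref{main}) is
$$
P=\sum\langle p,q\rangle\,S_{i,\,r+1+p,\,r+1+q}\,,
$$
summed over $i\ge0$ and $0\le p\le q$ with $i+p+q=r-1$. Write $\B=\B_{r+1}$.
Lemma \ref{Lfac}, Lemma \ref{Lcoef} and Proposition \ref{Pgeo} give, in turn,
\begin{align*}
P(\X_2-\B)&=R(\X_2,\B)\sum\langle p,q\rangle\,S_i(-\B)\,S_{p,q}(\X_2)\\
&=R(\X_2,\B)\sum_{i=0}^{r-1}S_i(-\B)\,S_{r-1-i}(\D)\\
&=R(\X_2,\B)\ S_{r-1}(\D-\B)\ =\ \cT_r(\X_2-\B)\,.
\end{align*}
Both $P$ and $\cT_r$ have degree $3r+1<3(r+2)$. By Lemma \ref{Linj} with
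$n=r+1$, they are equal.
\qed

\medskip

For $r=1,2,3,4$, formula (\ref{main}) reads
\begin{align*}
\cT_1&=S_{22}\,,\\
\cT_2&=S_{133}+3S_{34}\,,\\
\cT_3&=S_{244}+3S_{145}+7S_{46}+3S_{55}\,,\\
\cT_4&=S_{355}+3S_{256}+7S_{157}+3S_{166}+15S_{58}+10S_{67}\,.
\end{align*}

\bigskip

\noindent
{\bf Note.}
The theorem in \cite{PI} refers to two expressions for $\langle p,q\rangle$.
One is the first sum in (\ref{coef}). The other, in
\cite[Proposition 19]{PI}, should read
\begin{equation}\label{alt}
\langle p,q\rangle=2^{p+q+1}-\sum_{s=0}^p
\left[\binom{p+q-2s-1}{p-s}-\binom{p+q-2s-1}{p-s-2}\right]2^{2s}\,,
\end{equation}
where $\binom a0=1$ for all $a$, and $\binom ab=0$ for $b<0$.

To prove (\ref{alt}), put $w_{p,q}=2^{p+q+1}-\langle p,q\rangle$. By
(\ref{coef}), this is the coefficient of $t^p$ in
$$
\frac{(1+t)^{p+q+2}}{1-t}=(1-t^2)(1+t)^{p+q-1}+4t\,\frac{(1+t)^{p+q}}{1-t}\,.
$$
Hence
$$
w_{p,q}=\binom{p+q-1}{p}-\binom{p+q-1}{p-2}+4\,w_{p-1,q-1}\,,
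$$
where the last term is absent for $p=0$. Iterating gives (\ref{alt}).

In the arXiv version of \cite{PI}, the second binomial coefficient in
(\ref{alt}) is printed as $\binom{2p-2s-1}{p-s+1}$. If this is read as $0$
for $s=p$, the printed formula agrees with (\ref{alt}) when $p=q$ or
$p\le2$, which covers all the values tabulated there. For $(p,q)=(3,4)$,
however, it gives $125$, whereas
$\langle3,4\rangle=\binom84+\binom85=126$.

\end{document}
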